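\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
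\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Galois action on K-moduli spaces]{The absolute Galois group acts faithfully on the components of K-moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectrum of every number field is a connected component of a K-moduli space of Fano varieties, and that every curve over a number field is birational to an irreducible component of such a space. In particular the absolute Galois group acts faithfully on the connected components of K-moduli spaces. As an application of the construction we show that it also acts faithfully on the deformation classes of smooth projective varieties with trivial canonical bundle.
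\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a complex projective variety and let $\sigma$ be an automorphism of the field $\C$. If we apply $\sigma$ to the equations of $X$ we obtain the conjugate variety $X^\sigma$. It has the same numerical invariants as $X$, so both belong to the same moduli space. They need not belong to the same component, since by a theorem of J.-P.~Serre~\cite{Se} they need not be homeomorphic. Thus $\Gal(\Qb/\Q)$ permutes the components of moduli spaces, and F.~Catanese asked whether this action is faithful for surfaces (see~\cite{EV}). For surfaces of general type this was proved by R.~Easton and R.~Vakil~\cite{EV} for irreducible components, and by I.~Bauer, F.~Catanese and F.~Grunewald~\cite{BCG} for connected components. G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain~\cite{GJ} proved it for Beauville surfaces, and M.~L\"onne and M.~Penegini~\cite{LP} for equisingular families of plane curves. The question makes equal sense for the other two building blocks of birational geometry, Fano varieties and varieties with trivial canonical class. As far as we know it has not been answered for either of them. For the second class there are examples over small fields, such as the conjugate double octics of S.~Cynk and B.~Kocel-Cynk~\cite{CK}.

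The Fano case deserves particular attention. The K-polystable Fano varieties of given dimension and volume have a projective moduli space, the K-moduli space (see Theorem~\ref{t:kmoduli}), and it is natural to ask how complicated these spaces can be. A.-S.~Kaloghiros and A.~Petracci~\cite{KaP} showed that they can be singular, and A.~Petracci and A.~Villa~\cite{PV} that they can be non-reduced at K-stable points. These are local phenomena. For the Galois action, the methods that work in general type are not available. They rely on large fundamental groups or on highly ramified covers, whereas Fano varieties are simply connected and lose the ampleness of $-K$ under such covers.

We prove that \emph{for every number field $L$ the scheme $\Spec L$ is a connected component of a K-moduli space}, and that \emph{every function field in one variable over a number field is the function field of an irreducible component of a K-moduli space} (Theorem~\ref{t:main}). Hence $\Gal(\Qb/\Q)$ acts faithfully on the connected components. The Fano varieties that we use are K-stable, $\Q$-factorial and terminal, and they have Picard number one. We also prove that \emph{for every number field $L\subset\C$ there is a smooth projective variety $Y$ with trivial canonical bundle such that $Y^\sigma$ is deformation equivalent to $Y$ if and only if $\sigma$ fixes $L$ pointwise} (Theorem~\ref{t:cy}). Our Fano varieties are singular and our varieties $Y$ have infinite fundamental group. We do not settle the question for smooth Fano varieties or for simply connected Calabi--Yau manifolds.

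Let us outline the construction. For a curve $C$ let $N_C$ be the moduli space of stable bundles of rank two with fixed determinant of odd degree. It is a smooth Fano variety which determines $C$, and I.~Cheltsov and J.~Ross~\cite{CR} have recently proved that it is K-stable for every $C$ of genus at least three. It deforms together with $C$, so all the curves of a given genus land in one component. We therefore pass to
$$
X_C:=N_C/\Aut(N_C).
$$
A fixed point formula shows that the singularities of $X_C$ are terminal and have large codimension. They cannot be deformed away, and so the deformations of $X_C$ are those of $C$ which keep all its automorphisms. It remains to find a curve whose field of moduli is a prescribed field, and which has no more deformations of this kind than the transcendence degree of that field. We obtain it as a Galois cover of $\PP^1$ with three or four branch points. For trivial canonical bundle we build from $N_C$ a Calabi--Yau manifold on which $\Aut(N_C)$ acts, we make the action free with the help of an abelian variety, and we recover $C$ from a Hodge structure which is constant along deformations.

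\medskip

Section~\ref{s:base} fixes the notation and states the known results that we need. In Section~\ref{s:quot} we study the quotient $X_C$. In Section~\ref{s:main} we state Theorem~\ref{t:curve} on the existence of the curves and we deduce the main Theorem~\ref{t:main}. Varieties with trivial canonical bundle are treated in Section~\ref{s:cy}. Finally, Section~\ref{s:proof} contains the proof of Theorem~\ref{t:curve}; it does not depend on Sections~\ref{s:quot} and~\ref{s:cy}.

\section{Conjugate varieties, K-moduli and vector bundles}\label{s:base}

Varieties are complex unless another base field is named, and curves are smooth, projective and connected. A Fano variety is a projective variety with klt singularities and ample anticanonical class. We write $\cT_X$ for the tangent sheaf of $X$. For K-stability we follow~\cite{Xu}.

\begin{definition}\label{d:moduli}
Let $L\subset \C$ be a finitely generated field. We say that $L$ is the \emph{field of moduli} of a variety $X$ if, for every $\sigma\in\Aut(\C)$,
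$$
X^\sigma\cong X \iff \sigma|_L=\mathrm{id}.
$$
\end{definition}

\begin{note}\label{n:residue}
The fixed field of $\Aut(\C/L)$ is $L$. Hence, if $x$ is a complex point of a $\Q$-scheme of finite type and its stabilizer in $\Aut(\C)$ is $\Aut(\C/L)$, then the scheme point underlying $x$ has residue field $L$.
\end{note}

\begin{theorem}[\cite{Xu, LXZ, BX}]\label{t:kmoduli}
Fix a positive integer $n$ and a positive rational number $v$.
\begin{enumerate}[(a)]
\item\label{km.a} The $\Q$-Gorenstein families of K-semistable Fano varieties of dimension $n$ and volume $v$ form an Artin stack $\mathcal M^K_{n,v}$ of finite type over $\Q$. It has a projective good moduli space $M^K_{n,v}$. The complex points of $M^K_{n,v}$ are the isomorphism classes of K-polystable varieties, and $\sigma\in\Aut(\C)$ acts on them by $[X]\mapsto[X^\sigma]$.
\item\label{km.b} The K-stable varieties form an open substack, which is a separated Deligne--Mumford stack. Its coarse moduli space is open in $M^K_{n,v}$.
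\end{enumerate}
\end{theorem}

\begin{proposition}[\cite{LZ, Zh}]\label{p:kquot}
If a finite group acts on a K-polystable Fano variety, freely in codimension one, then the quotient is a K-polystable Fano variety.
\end{proposition}

Recall that a K-polystable Fano variety with finite automorphism group is K-stable.

\begin{notation}\label{n:N}
Let $C$ be a curve of genus $g\geq 4$ and let $\Lambda$ be a line bundle of degree one on $C$.
\begin{itemize}
\item We denote by $G$ the group $\Aut(C)$.
\item We denote by $N=N_C$ the moduli space of stable bundles of rank two and determinant $\Lambda$ on $C$. Its isomorphism class does not depend on $\Lambda$.
\item We denote by $\Gamma$ the group of pairs $(\phi,\eta)\in G\times\Pic^0(C)$ such that $\phi_*\Lambda\otimes\eta^{2}\cong\Lambda$. It acts on $N$ by $E\mapsto \phi_*E\otimes\eta$, and it is an extension of $G$ by $\Pic^0(C)[2]\cong(\Z/2)^{2g}$.
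\item For a bundle $E$ we denote by $\ad E$ its bundle of traceless endomorphisms.
\end{itemize}
\end{notation}

\begin{theorem}\label{t:N}
With Notation~\ref{n:N} we have:
\begin{enumerate}[(a)]
\item\label{N.a} \textup{\cite{Ra, BV}} The variety $N$ is a smooth simply connected Fano variety of dimension $3g-3$, with tangent space $H^1(C,\ad E)$ at $[E]$. The groups $\Pic(N)$ and $H^2(N,\Z)$ are generated by a very ample class $\Theta$, and $-K_N=2\Theta$.
\item\label{N.b} \textup{\cite{KP, HR}} The map $\Gamma\to\Aut(N)$ is an isomorphism.
\item\label{N.c} \textup{\cite{NR}} Let $(C_s)_{s\in\Delta}$ be the Kuranishi family of $C$. The Kodaira--Spencer map of the family $(N_{C_s})_{s\in\Delta}$ is an isomorphism $H^1(C,\cT_C)\to H^1(N,\cT_N)$.
\item\label{N.d} \textup{\cite{MN, NR}} The $(1,3)$ K\"unneth component of the second Chern class of a universal bundle gives an isomorphism of Hodge structures $H^1(C,\Z)(-1)\to H^3(N,\Z)$. Under it the form $\int_N\alpha\,\alpha'\,\Theta^{3g-6}$ is a non-zero multiple of the intersection form of $C$. In particular $N_C$ determines $C$.
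\item\label{N.e} \textup{\cite[Theorem~1.1]{CR}} The variety $N$ is K-stable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:equiv}
The isomorphisms in Theorem~\ref{t:N}\eqref{N.c} and~\eqref{N.d} are equivariant with respect to $\Gamma\to G$.
\end{lemma}

\begin{proof}
The group $G$ acts on the Kuranishi family of $C$. Extend $\Lambda$ to this family and take $(\phi,\eta)\in\Gamma$. Multiplication by $2$ is \'etale on the relative Jacobian, so $\eta$ extends to the family together with the relation $\phi_*\Lambda\otimes\eta^2\cong\Lambda$. Hence $(\phi,\eta)$ acts on the family $(N_{C_s})$ and covers the action of $\phi$ on $\Delta$. This proves the claim for~\eqref{N.c}.

Let $\mathbb E$ be a universal bundle on $C\times N$. Since $H^1(N,\Z)=0$, the $(1,3)$ component of $c_2(\ad \mathbb E)=4c_2(\mathbb E)-c_1(\mathbb E)^2$ is four times that of $c_2(\mathbb E)$. The bundle $\ad\mathbb E$ is invariant under the diagonal action of $\Gamma$, and the claim for~\eqref{N.d} follows.
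\end{proof}

\section{Properties of the quotient}\label{s:quot}

We keep Notation~\ref{n:N}, and from now on we assume the following.

\begin{hypothesis}\label{h:genus}
The genus of $C$ is $g\geq 6$.
\end{hypothesis}

\begin{definition}
We set $X_C:=N_C/\Gamma=N_C/\Aut(N_C)$.
\end{definition}

The construction is algebraic, so $(X_C)^\sigma\cong X_{C^\sigma}$ for every $\sigma\in\Aut(\C)$.

\begin{lemma}\label{l:trace}
Let $\gamma\in\Gamma\setminus\{1\}$ fix a point $[E]\in N$. Then the trace of $\gamma$ on the tangent space at $[E]$ has real part at most $g+1$.
\end{lemma}

\begin{proof}
Write $\gamma=(\phi,\eta)$. As $E$ is simple, there is an isomorphism $\phi_*E\otimes\eta\cong E$ which is unique up to a scalar. It defines a lift $u$ of $\phi$ to $\ad E$ which preserves the Lie bracket. By uniqueness $u^k=1$ whenever $\gamma^k=1$. The action of $\gamma$ on the tangent space is the action of $u$ on $H^1(C,\ad E)$, and $H^0(C,\ad E)=0$.

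Suppose that $\phi\neq 1$. The holomorphic Lefschetz formula~\cite{AB} gives
$$
\tr\bigl(u\mid H^1(C,\ad E)\bigr)=-\sum_{\phi(x)=x}\frac{\tr (u_x)}{1-\theta_x},
$$
where each $\theta_x$ is a root of unity different from $1$. Thus $1/(1-\theta_x)$ has real part $1/2$. The map $u_x$ is an automorphism of finite order of the Lie algebra $\mathfrak{sl}_2$. Its eigenvalues are therefore $1,\zeta,\zeta^{-1}$ with $|\zeta|=1$, and $\tr(u_x)$ is a real number which is at least $-1$. Since $\phi$ has at most $2g+2$ fixed points, the bound follows.

Suppose that $\phi=1$. Then $\eta$ has order two and $u^2=1$. We have $u\neq1$, because otherwise the isomorphism $E\otimes\eta\cong E$ would be locally a scalar and would trivialize $\eta$. Hence $u$ has eigenvalues $1,-1,-1$ on every fiber. The two eigenbundles have no sections, and they have degree zero because the Killing form makes them self-dual. By Riemann--Roch the trace is $(g-1)-2(g-1)<0$.
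\end{proof}

\begin{corollary}\label{c:terminal}
The complement of the open set $N^\circ\subset N$ on which $\Gamma$ acts freely has codimension at least $4$. The variety $X_C$ has terminal singularities, and its smooth locus is $N^\circ/\Gamma$.
\end{corollary}

\begin{proof}
Let $e^{\sqrt{-1}\,\omega_i}$, with $0\leq\omega_i<2\pi$, be the eigenvalues of an element $\gamma\neq 1$ at one of its fixed points. By Lemma~\ref{l:trace},
$$
\sum_i(1-\cos\omega_i)\geq (3g-3)-(g+1)=2g-4\geq 8 .
$$
Hence at least $4$ of the $\omega_i$ are non-zero, which is the first claim. In particular the stabilizers contain no reflections, and by the Chevalley--Shephard--Todd theorem the image of $N\setminus N^\circ$ is the singular locus. Since $\omega\geq 1-\cos\omega$, we have $\sum_i\omega_i/2\pi\geq 8/2\pi>1$. This holds for every $\gamma\neq1$, so $X_C$ is terminal by the Reid--Tai criterion~\cite{Re}.
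\end{proof}

\begin{proposition}\label{p:X}
\hfill
\begin{enumerate}[(a)]
\item\label{X.a} If $C'$ is a curve of genus $g$, then $X_C\cong X_{C'}$ if and only if $C\cong C'$. Moreover $\Aut(X_C)$ is trivial.
\item\label{X.b} The variety $X_C$ is a K-stable, $\Q$-factorial, terminal Fano variety of Picard number one.
\item\label{X.c} The space $\Ext^1(\Omega_{X_C},\cO_{X_C})$ of first order deformations of $X_C$ is isomorphic to $H^1(C,\cT_C)^G$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{c:terminal} the set $N^\circ$ is simply connected, so it is the universal cover of the smooth locus of $X_C$. Furthermore $N$ is the normalization of $X_C$ in the function field of $N^\circ$. Hence every isomorphism $X_C\to X_{C'}$ lifts to an isomorphism $N_C\to N_{C'}$, and then $C\cong C'$ by Theorem~\ref{t:N}\eqref{N.d}. If $C=C'$, the lift belongs to $\Aut(N)=\Gamma$, so it induces the identity on $X_C$. This proves~\eqref{X.a}.

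A finite quotient of a smooth variety of Picard number one is $\Q$-factorial of Picard number one. By Theorem~\ref{t:N}\eqref{N.e} and Proposition~\ref{p:kquot}, $X_C$ is a K-polystable Fano variety. It has no automorphisms, so it is K-stable. With Corollary~\ref{c:terminal} this proves~\eqref{X.b}.

For~\eqref{X.c} we use M.~Schlessinger's argument for the rigidity of quotient singularities~\cite{Sc}. The variety $X_C$ is Cohen--Macaulay and its singular locus has codimension at least $4$. Hence the local cohomology sheaves of $\cO_{X_C}$ along this locus vanish in degrees at most $3$, and $\Ext^1(\Omega_{X_C},\cO_{X_C})$ does not change when we restrict to the smooth locus. For the same reason $H^1(N,\cT_N)=H^1(N^\circ,\cT_N)$. Therefore
$$
\Ext^1(\Omega_{X_C},\cO_{X_C})=H^1(N^\circ/\Gamma,\cT_{N^\circ/\Gamma})=H^1(N,\cT_N)^\Gamma=H^1(C,\cT_C)^G,
$$
where the last equality is Lemma~\ref{l:equiv}.
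\end{proof}

\section{Components of K-moduli spaces}\label{s:main}

\subsection{Curves with a prescribed field of moduli.}

Proposition~\ref{p:X} reduces our problem to one about curves, which is solved by the next statement.

\begin{theorem}\label{t:curve}
Let $L\subset\C$ be a finitely generated field of transcendence degree $d\leq 1$ over $\Q$. There is a non-hyperelliptic curve $C$ of genus at least $6$ such that:
\begin{enumerate}[(a)]
\item\label{curve.a} the field of moduli of $C$ is $L$;
\item\label{curve.b} $\dim H^1(C,\cT_C)^{\Aut(C)}=d$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof}.

\begin{remark}
For $d=0$ condition~\eqref{curve.b} says that $C$ is a triangle curve. The faithfulness of the Galois action on triangle curves is due to Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ}, and in a marked version to Bauer, Catanese and Grunewald~\cite{BCG}. The case $d=1$ is close to the theorem of S.~Diaz, R.~Donagi and D.~Harbater~\cite{DDH} that every curve over $\Qb$ is a Hurwitz space; as in that work, we add a moving fourth branch point to a Belyi map. We need the exact field of moduli of the curve itself, with no marking, and for this reason we give a complete proof.
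\end{remark}

\subsection{The main theorem.}

\begin{theorem}\label{t:main}
Let $L$ be a finitely generated field of characteristic zero and transcendence degree $d\leq 1$. There are $n$ and $v$ such that:
\begin{enumerate}[(a)]
\item\label{main.a} The scheme $M^K_{n,v}$ has a generically reduced irreducible component with function field $L$. Its geometric generic point is a K-stable, $\Q$-factorial, terminal Fano variety of Picard number one without automorphisms.
\item\label{main.b} If $L$ is a number field, this component is isomorphic to $\Spec L$, and it is a connected component of both $M^K_{n,v}$ and $\mathcal M^K_{n,v}$. The corresponding Fano variety is infinitesimally rigid and has a model over $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $L$ in $\C$ and let $C$ be given by Theorem~\ref{t:curve}. Let $n$ and $v$ be the dimension and the volume of $X_C$, and write $M:=M^K_{n,v}$. By Proposition~\ref{p:X}\eqref{X.b} the variety $X_C$ defines a point $x\in M(\C)$. Let $\xi\in M$ be the underlying scheme point. By Proposition~\ref{p:X}\eqref{X.a}, for $\sigma\in\Aut(\C)$ we have
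$$
x^\sigma=x\iff X_{C^\sigma}\cong X_C\iff C^\sigma\cong C\iff \sigma|_L=\mathrm{id}.
$$
By Note~\ref{n:residue} the residue field of $\xi$ is $L$. Hence the closure of $\xi$ has dimension $d$. Its base change to $\C$ has pure dimension $d$ and contains $x$, so $\dim_x M_\C\geq d$.

By Theorem~\ref{t:kmoduli}\eqref{km.b}, the K-stable varieties without automorphisms form an open substack of $\mathcal M^K_{n,v}$ which maps isomorphically onto an open subset of $M$. This subset contains $\xi$. Hence the tangent space of $M_\C$ at $x$ is the space of $\Q$-Gorenstein first order deformations of $X_C$. It is a subspace of the space of all first order deformations, which has dimension $d$ by Proposition~\ref{p:X}\eqref{X.c} and Theorem~\ref{t:curve}\eqref{curve.b}.

It follows that $M$ is smooth over $\Q$ of relative dimension $d$ at $\xi$. As the closure of $\xi$ has dimension $d$, it is an irreducible component of $M$, and $M$ is reduced at $\xi$. This proves~\eqref{main.a}.

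If $d=0$, then $\xi$ is a reduced isolated point of $M$. The map $\mathcal M^K_{n,v}\to M$ is an isomorphism over $\xi$, so $\Spec L$ is open and closed in the stack too. The universal family over $\Spec L$ is a model of $X_C$, and $X_C$ is infinitesimally rigid by Proposition~\ref{p:X}\eqref{X.c}. This proves~\eqref{main.b}.
\end{proof}

\begin{corollary}\label{c:faithful}
The group $\Gal(\Qb/\Q)$ acts faithfully on the set of connected components of $\coprod_{n,v}M^K_{n,v}\otimes\Qb$, and even on the set of its isolated points.
\end{corollary}

\begin{proof}
Given $\sigma\neq1$, choose a number field $L\subset\Qb$ which is not fixed pointwise by $\sigma$. Then $\sigma$ moves one of the geometric points of the component $\Spec L$.
\end{proof}

\begin{corollary}\label{c:curves}
Every curve defined over $\Qb$ is birational to an irreducible component of some $M^K_{n,v}\otimes\Qb$.
\end{corollary}

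\begin{proof}
Take a model of the curve over a number field and apply Theorem~\ref{t:main}\eqref{main.a} to its function field. Over $\Qb$ the resulting component splits into curves birational to the conjugates of the given one.
\end{proof}

\begin{example}
The proof of Theorem~\ref{t:main} works for any curve of genus at least $6$ which satisfies conditions~\eqref{curve.a} and~\eqref{curve.b} of Theorem~\ref{t:curve}. There are three Hurwitz curves of genus $14$, with automorphism group $\mathrm{PSL}_2(13)$. They are conjugate, and their field of moduli is $L=\Q(\cos(2\pi/7))$, see~\cite{St}. So $\Spec L$ is a connected component of a K-moduli space of Fano varieties of dimension $39$.
\hfill$\blacksquare$
\end{example}

\begin{remark}
The theorem of Cheltsov and Ross is used only to place $X_C$ in the K-moduli space. Without it, the same proof shows that every number field is the field of moduli of an infinitesimally rigid, $\Q$-factorial, terminal Fano variety of Picard number one. We do not know whether Theorem~\ref{t:main}\eqref{main.a} holds for $d\geq2$.
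\end{remark}

\section{Conjugate varieties with trivial canonical bundle}\label{s:cy}

We say that two compact K\"ahler manifolds are \emph{deformation equivalent} if they are joined by a chain of proper holomorphic submersions with K\"ahler fibers over connected complex manifolds. Our aim in this section is the following result.

\begin{theorem}\label{t:cy}
Let $L\subset\C$ be a number field. There is a smooth projective variety $Y$ with $K_Y\cong\cO_Y$ such that, for every $\sigma\in\Aut(\C)$:
\begin{enumerate}[(a)]
\item if $\sigma|_L=\mathrm{id}$, then $Y$ and $Y^\sigma$ are fibers of a smooth projective family over a smooth connected variety;
\item if $\sigma|_L\neq\mathrm{id}$, then $Y$ and $Y^\sigma$ are not deformation equivalent.
\end{enumerate}
In particular $\Gal(\Qb/\Q)$ acts faithfully on the deformation classes of smooth projective varieties with trivial canonical bundle.
\end{theorem}

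\subsection{Construction of the varieties.}\label{s:constr}

Let $C$ satisfy Hypothesis~\ref{h:genus}, and set $e:=|\Gamma|$. We first look for a smooth Calabi--Yau manifold with an action of $\Gamma$. An invariant anticanonical divisor of $N$ could be singular, so we add a second factor.

Let $V:=H^0(N,-K_N)$, with its natural action of $\Gamma$. Put
$$
W:=V^{\oplus e}\oplus\C,\qquad k:=e\dim V=\dim W-1,
$$
where $\Gamma$ acts trivially on the last summand. Then $\det W$ is the trivial character. Let $w\mapsto s_w$ be the projection of $W$ onto the first copy of $V$, and let $\PP(W)$ be the space of lines in $W$. For a $\Gamma$-invariant form $F$ of degree $k$ on $W$ we define
$$
Q:=\{F=0\}\subset\PP(W),\qquad U:=N\times Q,\qquad Z:=\{(p,[w])\in U\mid s_w(p)=0\}.
$$

\begin{lemma}\label{l:Z}
For a general invariant form $F$ we have:
\begin{enumerate}[(a)]
\item\label{Z.a} $U$ is a smooth Fano variety and $Z$ is a smooth $\Gamma$-invariant anticanonical divisor of $U$. The action of $\Gamma$ on $H^0(Z,K_Z)$ is trivial.
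\item\label{Z.b} $Z$ is simply connected and $H^0(Z,\cT_Z)=0$. The group $H^2(Z,\Z)$ is generated by $\Theta$ and by the hyperplane class of $Q$. The projection to $N$ gives an isomorphism $H^3(N,\Z)\cong H^3(Z,\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant forms of degree $k$ have no common zero in $\PP(W)$. Indeed, given $w\neq0$, take a linear form $\ell$ which vanishes nowhere on the orbit of $w$, and consider $(\prod_{\gamma\in\Gamma}\gamma^*\ell)^{k/e}$. Since $-K_N$ is globally generated, the divisor $\{s_w(p)=0\}$ of $N\times\PP(W)$ is a projective bundle over $N$, and so it is smooth. By Bertini's theorem $Q$ and $Z$ are smooth for general $F$.

As $Q$ has degree $k$ in $\PP^k$, we have $-K_Q=\cO_Q(1)$. Thus $U$ is Fano and $Z\in|-K_U|$. A generator of $H^0(Z,K_Z)$ is the iterated residue of $\Omega_W/(s_w(p)F(w))$, where $\Omega_W$ is the generator of $H^0(\PP(W),K_{\PP(W)}(k+1))$. This expression is invariant because $\det W$ is trivial, $F$ is invariant and $w\mapsto s_w$ is equivariant. This proves~\eqref{Z.a}.

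Part~\eqref{Z.b} follows from the Lefschetz hyperplane theorem, applied to $Q\subset\PP(W)$ and to $Z\subset U$, and from the K\"unneth formula. For the vector fields, note that $H^0(Z,\cT_Z)=H^{\dim Z-1,0}(Z)$, and that this group equals $H^{\dim Z-1,0}(U)=0$.
\end{proof}

Next we construct a free action on an abelian variety. This is a complex version of the theorem of L.~Auslander and M.~Kuranishi~\cite{AK} that every finite group is the holonomy group of a compact flat manifold. For each $\gamma\in\Gamma\setminus\{1\}$ choose an elliptic curve $E_\gamma$ with a point $P_\gamma$ of the same order as $\gamma$. We set
$$
A_\gamma:=\{f:\Gamma\to E_\gamma\mid f(\gamma h)=f(h)+P_\gamma \text{ for all } h\in\Gamma\},\qquad A:=\prod_{\gamma\neq1}A_\gamma^{\,2},
$$
and we let $\delta\in\Gamma$ act by $(\delta f)(h):=f(h\delta)$.

\begin{lemma}\label{l:A}
The variety $A$ is isomorphic to an abelian variety. The group $\Gamma$ acts freely on $A$, trivially on $H^0(A,K_A)$ and faithfully on $H_1(A,\Z)$.
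\end{lemma}

\begin{proof}
A choice of representatives of $\langle\gamma\rangle\backslash\Gamma$ identifies $A_\gamma$ with a power of $E_\gamma$. In these coordinates $\delta$ acts by a translation composed with the permutation that it induces on $\langle\gamma\rangle\backslash\Gamma$. So $\delta$ acts by a sign on $H^0(A_\gamma,K_{A_\gamma})$, and trivially on $H^0(A,K_A)$. If $\delta$ acts trivially on $H_1(A,\Z)$, then $\delta\in\langle\gamma\rangle$ for every $\gamma\neq1$. This forces $\delta=1$, since $\Gamma$ contains two different involutions. Finally $(\gamma f)(1)=f(1)+P_\gamma\neq f(1)$, so $\gamma$ has no fixed point on $A_\gamma$.
\end{proof}

\begin{definition}
We set $Y_C:=(Z\times A)/\Gamma$, for the diagonal action.
\end{definition}

By Lemmas~\ref{l:Z} and~\ref{l:A}, $Y_C$ is a smooth projective variety with trivial canonical bundle.

\begin{note}\label{n:choices}
The variety $Y_C$ depends on the choice of $F$ and of the pairs $(E_\gamma,P_\gamma)$. The form $F$ varies in a Zariski open subset of a vector space. Elliptic curves with a point of a given order all occur in a single family over a connected modular curve. Hence all the choices for a given $C$ are fibers of one smooth projective family over a smooth connected variety. The conjugate $(Y_C)^\sigma$ is one of the choices of $Y_{C^\sigma}$.
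\end{note}

\subsection{A Hodge structure attached to the deformation class.}

The group $\pi_1(Y_C)$ is an extension of $\Gamma$ by the lattice $H_1(A,\Z)$, on which $\Gamma$ acts faithfully. Hence this lattice is its unique maximal abelian normal subgroup, as in any crystallographic group.

\begin{definition}\label{d:H}
Let $Y$ be a compact K\"ahler manifold diffeomorphic to $Y_C$. Let $\hat Y\to Y$ be the finite cover given by the maximal abelian normal subgroup of $\pi_1(Y)$, and write $b:=b_1(\hat Y)$. We define the Hodge structure
$$
\sH(Y):=H^3(\hat Y,\Z)\big/\bigl(H^1(\hat Y,\Z)\cup H^2(\hat Y,\Z)\bigr).
$$
We denote by $\Psi(Y)$ the $\Q$-vector space spanned by the bilinear forms
$$
(\alpha,\alpha')\longmapsto\int_{\hat Y}\alpha\,\alpha'\,h^{\dim Y-b/2-3}\,\nu,
\qquad h\in H^2(\hat Y,\Q),\quad \nu\in\textstyle\bigwedge^{b}H^1(\hat Y,\Q).
$$
\end{definition}

These forms are defined on $\sH(Y)$ because the product of $\nu$ with any class of degree one is zero. The lattice $\sH(Y)$ and the space $\Psi(Y)$ are diffeomorphism invariants. In a family, $\sH$ is a variation of Hodge structure, so its period map is holomorphic.

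\begin{lemma}\label{l:H}
There is a $\Gamma$-equivariant isomorphism of Hodge structures $\sH(Y_C)\cong H^1(C,\Z)(-1)$. Under it $\Psi(Y_C)$ is the line spanned by the intersection form of $C$.
\end{lemma}

\begin{proof}
We have $\hat Y_C=Z\times A$. By the K\"unneth formula and Lemma~\ref{l:Z}\eqref{Z.b}, $\sH(Y_C)=H^3(Z,\Z)=H^3(N,\Z)$. The class $\nu$ is a multiple of the class of a point of $A$. Hence the forms of Definition~\ref{d:H} are multiples of
$$
\int_U\alpha\,\alpha'\,h_1^{\dim Z-3}\,[Z],\qquad \alpha,\alpha'\in H^3(N,\Z),
$$
where $h_1$ is a combination of $\Theta$ and of the hyperplane class of $Q$. After expanding, this is a multiple of $\int_N\alpha\,\alpha'\,\Theta^{3g-6}$, with a positive factor if $h_1$ is ample. We conclude by Theorem~\ref{t:N}\eqref{N.d} and Lemma~\ref{l:equiv}.
\end{proof}

In the rest of the section we assume the following.

\begin{hypothesis}\label{h:rigid}
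The curve $C$ is not hyperelliptic and $H^1(C,\cT_C)^G=0$.
\end{hypothesis}

\begin{lemma}\label{l:small}
The period map of $\sH$ is constant on the Kuranishi family of $Y_C$.
\end{lemma}

\begin{proof}
We first describe a complete family of deformations of $Z\times A$. Let $(C_s)_{s\in\Delta}$ be the Kuranishi family of $C$, and let $(Q_{s'})$ be that of $Q$. Both have a smooth base, the second one because $Q$ is Fano. We have $H^1(U,\cT_U)=H^1(N,\cT_N)\oplus H^1(Q,\cT_Q)$. So, by Theorem~\ref{t:N}\eqref{N.c}, the family $(N_{C_s}\times Q_{s'})$ has bijective Kodaira--Spencer map. Since $H^1(U,-K_U)=0$, the anticanonical divisors close to $Z$ in the members of this family form a family $(Z_r)_{r\in R}$. Here $R$ is a manifold, and its map $r\mapsto(s(r),s'(r))$ is a submersion.

We claim that the Kodaira--Spencer map of $(Z_r)$ is surjective. The argument is the one used by A.~Beauville~\cite{Bea} for K3 surfaces in Fano threefolds. Put $m:=\dim U$. The group $H^2(U,\cT_U(-Z))=H^2(U,\Omega_U^{m-1})$ is dual to
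$$
H^{m-2}(U,\Omega^1_U)=H^{m-2}(N,\Omega_N^1)\oplus H^{m-2}(Q,\Omega^1_Q),
$$
which vanishes because $m-2$ exceeds both $\dim N$ and $\dim Q$. Hence the restriction $H^1(U,\cT_U)\to H^1(Z,\cT_U|_Z)$ is surjective. Now use the exact sequence
$$
H^0(Z,\cO_Z(Z))\longrightarrow H^1(Z,\cT_Z)\longrightarrow H^1(Z,\cT_U|_Z).
$$
Given $\kappa\in H^1(Z,\cT_Z)$, there is a tangent vector to $R$ whose Kodaira--Spencer class has the same image as $\kappa$ in the last group. The difference of the two classes comes from the first group. Since $H^1(U,\cO_U)=0$, it is obtained by moving $Z$ in $|-K_U|$. This proves the claim.

By Lemma~\ref{l:Z}\eqref{Z.b} we have $H^1(Z\times A,\cT_{Z\times A})=H^1(Z,\cT_Z)\oplus H^1(A,\cT_A)$. Hence the products of the $Z_r$ with the complex tori close to $A$ form a family with smooth base and surjective Kodaira--Spencer map. By the theorem of K.~Kodaira and D.~C.~Spencer~\cite{KS}, this family is complete.

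Let $Y_t$ be a small deformation of $Y_C$. Then $\hat Y_t$ is the product of some $Z_r$ with a torus. As in Lemma~\ref{l:H}, we obtain an isomorphism of Hodge structures $\sH(Y_t)\cong H^1(C_{s(r)},\Z)(-1)$, and it is compatible with parallel transport from the central fiber. The group $\Gamma$ acts holomorphically on $\hat Y_t$, so it preserves the Hodge decomposition of $\sH(Y_t)$. By Lemma~\ref{l:H}, its action on the underlying lattice is the action of $G$ on $H^1(C,\Z)$. So the period point of $C_{s(r)}$ is fixed by $G$.

The period map of $\Delta$ is $G$-equivariant, and it is injective near $0$ because $C$ is not hyperelliptic. Therefore $s(r)$ is fixed by $G$. By Hypothesis~\ref{h:rigid}, $0$ is an isolated fixed point of $G$ in $\Delta$. Hence $s(r)=0$ and the lemma follows.
\end{proof}

\begin{proposition}\label{p:large}
Let $C'$ be a curve of genus $g$. If $Y_{C'}$ is deformation equivalent to $Y_C$, then $C'\cong C$.
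\end{proposition}

\begin{proof}
Let $Y$ be deformation equivalent to $Y_C$. Then $c_1(Y)=0$ and $h^0(Y,K_Y)=1$, so $K_Y$ is trivial. By the Bogomolov--Tian--Todorov theorem~\cite{Ti, To}, the Kuranishi space of $Y$ is smooth. We represent it by a small ball $D$ over which all fibers are K\"ahler and the family is complete at every point~\cite{Ku}. We say that $Y$ is \emph{stationary} if the period map of $\sH$ is constant on $D$.

Let $Y'$ be the fiber over a point $t\in D$. By completeness, the Kuranishi family of $Y'$ and the germ at $t$ of the family over $D$ are induced from each other. So $Y'$ is stationary if and only if the period map on $D$ is constant near $t$. This map is holomorphic, so the condition holds if and only if $Y$ is stationary. It follows that being stationary is an open and closed condition in any family.

By Lemma~\ref{l:small}, $Y_C$ is stationary. Hence so is every fiber in a chain of families joining $Y_C$ to $Y_{C'}$, and the period map of $\sH$ is locally constant along the chain. Parallel transport then gives an isomorphism of Hodge structures $\sH(Y_C)\cong\sH(Y_{C'})$ which takes $\Psi(Y_C)$ to $\Psi(Y_{C'})$.

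By Lemma~\ref{l:H}, we obtain an isomorphism of Hodge structures $H^1(C,\Z)\cong H^1(C',\Z)$ which multiplies the intersection form by a rational number. This number is $\pm1$ because both forms are unimodular, and it is positive by the Riemann relations. By Torelli's theorem $C\cong C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cy}]
Let $C$ be the curve given by Theorem~\ref{t:curve} for the field $L$. It satisfies Hypotheses~\ref{h:genus} and~\ref{h:rigid}. Take $Y:=Y_C$. If $\sigma|_L=\mathrm{id}$, then $C^\sigma\cong C$ and we apply Note~\ref{n:choices}. Otherwise $C^\sigma\not\cong C$, and $Y^\sigma=Y_{C^\sigma}$ is not deformation equivalent to $Y$ by Proposition~\ref{p:large}.
\end{proof}

\section{Proof of Theorem~\ref{t:curve}}\label{s:proof}

In this section $L\subset\C$ is a finitely generated field of transcendence degree $d\leq1$. We will write generators of $L$ as values of functions on a Belyi curve. Then we will take a further cover in which the points that determine these values can be recognized by their ramification indices.

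\begin{notation}\label{n:Pi}
Let $\Omega$ be an algebraic closure of $\C(t)$. We denote by $\Pi$ the group of automorphisms of $\Omega$ which preserve $\C$ and fix $t$. We denote by $\Pi_L$ the subgroup of those which fix $L$ pointwise. Every automorphism of $\C$ extends to an element of $\Pi$, and $\Gal(\Omega/\C(t))\subset\Pi_L$.
\end{notation}

We identify the points of a curve $B$ with the places of $\C(B)$ over $\C$. An automorphism $\tau$ of the field $\C(B)$ which preserves $\C$ permutes these places, and
\begin{equation}\label{e:places}
\operatorname{ord}_{\tau z}(\tau f)=\operatorname{ord}_z(f),\qquad (\tau f)(\tau z)=\tau(f(z)).
\end{equation}
Note that $B^\sigma\cong B$ if and only if $\sigma\in\Aut(\C)$ extends to an automorphism of $\C(B)$. We will also use that $\Omega$ contains only finitely many extensions of $\C(t)$ of bounded degree which are unramified outside a given finite set.

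\begin{lemma}\label{l:fix}
Let $f\in\C(B)$ be non-constant. If $\tau$ fixes every point of $f^{-1}(\{0,1,\infty\})$, then $\tau f=f$.
\end{lemma}

\begin{proof}
By~\eqref{e:places}, the functions $\tau f$ and $f$ have the same divisor, and both take the value $1$ at the points of $f^{-1}(1)$.
\end{proof}

\subsection{A Belyi curve which carries generators of $L$.}

\begin{lemma}\label{l:belyi}
There are a finite extension $\cF=\C(B)\subset\Omega$ of $\C(t)$, non-constant functions $u_1,u_2\in\cF$ and a point $y\in B$ such that:
\begin{enumerate}[(a)]
\item\label{b.a} $\cF$ is stable under $\Pi$ and unramified outside $\{0,1,\infty\}$, and $B$ covers the Fermat quintic;
\item\label{b.b} $L=\Q(u_1(y),u_2(y))$;
\item\label{b.c} $t$ maps $u_i^{-1}(\{0,1,\infty\})$ into $\{0,1,\infty\}$, for $i=1,2$;
\item\label{b.d} the set $S:=\{0,1,\infty,t(y)\}$ is contained in $\PP^1(L)$ and has $d+3$ elements.
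\end{enumerate}
\end{lemma}

\begin{proof}
We first define a curve $B_0$ over $\Qb$, two functions $u_1,u_2\in\Qb(B_0)$ and a point $y_0\in B_0(\C)$.
\begin{itemize}
\item If $d=0$, write $L=\Q(a_1)$. Take $B_0=\PP^1$, let $u_1=u_2$ be its coordinate, and put $y_0=a_1$.
\item If $d=1$, write $L=\Q(a_1,a_2)$ with both $a_i$ transcendental. Let $B_0$ be the curve with function field $\Qb(a_1,a_2)$, and let $u_i$ be the function $a_i$. Let $y_0$ be the point given by the inclusion $\Qb(a_1,a_2)\subset\C$.
\end{itemize}
In both cases $u_1(y_0)$ and $u_2(y_0)$ generate $L$. Let $T\subset\PP^1(\Qb)$ be the finite set formed by the critical values of $u_1$, the values of $u_1$ on the sets $u_i^{-1}(\{0,1,\infty\})$, and also $a_1$ if $d=0$. By G.~V.~Belyi's lemma~\cite{Be}, there is a non-constant rational function $\beta$ with coefficients in $\Q$ such that $\beta(T)$ and the critical values of $\beta$ lie in $\{0,1,\infty\}$.

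Put $t=\beta\circ u_1$, and use it to embed $\C(B_0)$ in $\Omega$. This extension of $\C(t)$ is unramified outside $\{0,1,\infty\}$, and it satisfies~\eqref{b.c}. The value $t(y_0)=\beta(a_1)$ lies in $\{0,1,\infty\}$ if $d=0$, and it is a transcendental element of $L$ if $d=1$.

Let $\cF$ be the compositum of all the extensions of $\C(t)$ which are unramified outside $\{0,1,\infty\}$ and have degree at most $\max\{25,[\C(B_0):\C(t)]\}$. It is a finite extension, and it is stable under $\Pi$. It contains $\C(B_0)$ and the function field $\C(t^{1/5},(1-t)^{1/5})$ of the Fermat quintic. Take for $y$ any point of $B$ over $y_0$.
\end{proof}

Let $y_1,\dots,y_r$ be the distinct points of the set
$$
\{y\}\cup u_1^{-1}(\{0,1,\infty\})\cup u_2^{-1}(\{0,1,\infty\}).
$$
They all lie over $S$, and $r\geq3$. Let $\mathfrak A$ be the alternating group on $2r+1$ letters, which is simple and non-abelian.

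\begin{lemma}\label{l:alt}
There is a Galois extension $\cE\subset\Omega$ of $\cF$ with group $\mathfrak A$ which has ramification index $2j+1$ over $y_j$, for $j=1,\dots,r$, and is unramified elsewhere.
\end{lemma}

\begin{proof}
Let $c_j\in\mathfrak A$ be a cycle of length $2j+1$, and let $a,b$ be generators of $\mathfrak A$. Every element of $\mathfrak A$ is a commutator~\cite{Ore}, so there are $a',b'$ with $[a',b']\,c_1\cdots c_r=1$. The curve $B$ has genus at least $6$. In the standard presentation of $\pi_1(B\setminus\{y_1,\dots,y_r\})$, send the generators of the first three handles to $(a,b)$, $(b,a)$ and $(a',b')$. Send those of the other handles to $1$, and the meridian of $y_j$ to $c_j$. This respects the relation and defines a surjection onto $\mathfrak A$. We conclude by Riemann's existence theorem.
\end{proof}

\subsection{Construction of the curve.}

The elements of $\Pi_L$ preserve $\cF$ and fix every point of $S$. Hence the fields $\rho\cE$, for $\rho\in\Pi_L$, are Galois extensions of $\cF$ with group $\mathfrak A$, and they are unramified over $\C(t)$ outside $S$. So there are only finitely many of them. Let $\cK_0$ be their compositum.

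For each subset $\{x,x'\}\subset S$ with two elements choose a prime $p_{xx'}>84$. We take these primes to be different from each other and not to divide $[\cK_0:\C(t)]$. Let $f_{xx'}\in L(t)$ be a function whose divisor is $\pm(x-x')$. We define
$$
\cK:=\cK_0\bigl(f_{xx'}^{\,1/p_{xx'}}\mid \{x,x'\}\subset S\bigr).
$$
This field is stable under $\Pi_L$. In particular it is a Galois extension of $\C(t)$.

\begin{notation}
We denote by $C$ the curve with function field $\cK$, by $g$ its genus, and by $G_0$ the group $\Gal(\cK/\C(t))$. For $z\in\PP^1$ we denote by $e_z$ the ramification index of $C\to\PP^1$ over $z$.
\end{notation}

By construction $e_z=1$ for $z\notin S$, and
\begin{equation}\label{e:primes}
p_{xx'}\text{ divides }e_z\iff z\in\{x,x'\}.
\end{equation}
Since $|S|\geq3$, a point $z\in S$ is determined among all points of $\PP^1$ by the set of primes $p_{xx'}$ which divide $e_z$.

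\begin{lemma}\label{l:aut}
We have $\Aut(C)=G_0$.
\end{lemma}

\begin{proof}
Let $m$ be the index of $G_0$ in $\Aut(C)$. Since $|S|\leq4$, the Riemann--Hurwitz formula gives $2g-2<2|G_0|$. By Hurwitz's bound $|\Aut(C)|\leq84(g-1)$, we get $m<84$.

Consider the map $\pi:\PP^1=C/G_0\to C/\Aut(C)$, which has degree $m$. Let $m_z$ be its local degree at $z$. The product $e_zm_z$ is the order of the stabilizer in $\Aut(C)$ of a point over $z$, so it depends only on $\pi(z)$. As $m_z<84$, the indices $e_z$ along a fiber of $\pi$ are all divisible by the same primes $p_{xx'}$. By~\eqref{e:primes}, $\pi$ is totally ramified at each point of $S$. The Riemann--Hurwitz formula for $\pi$ now gives $2m-2\geq3(m-1)$, and so $m=1$.
\end{proof}

The space $H^1(C,\cT_C)^{\Aut(C)}$ is dual to the space of $G_0$-invariant holomorphic quadratic differentials on $C$. These are the quadratic differentials on $\PP^1$ whose only poles are simple poles in $S$. They form a space of dimension $|S|-3=d$, and this proves Theorem~\ref{t:curve}\eqref{curve.b}. Moreover $C$ covers the Fermat quintic, which has genus $6$ and is not hyperelliptic. Hence $g\geq6$ and $C$ is not hyperelliptic.

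\subsection{The field of moduli.}

It remains to prove Theorem~\ref{t:curve}\eqref{curve.a}. If $\sigma\in\Aut(\C)$ fixes $L$ pointwise, it extends to an element of $\Pi_L$. This element preserves $\cK$, so $C^\sigma\cong C$.

Conversely, suppose that $\sigma$ extends to an automorphism $\tau$ of $\cK$. Then $\tau$ normalizes $\Aut(\cK/\C)$, which is $G_0$ by Lemma~\ref{l:aut}. So $\tau$ preserves $\C(t)$, and it permutes the points of $\PP^1$ preserving the indices $e_z$. By~\eqref{e:primes} it fixes $0$, $1$ and $\infty$, and by Lemma~\ref{l:fix} it fixes $t$. We extend $\tau$ to an element of $\Pi$.

By Lemma~\ref{l:belyi}\eqref{b.a} we have $\tau\cF=\cF$. Hence $\tau\cE\subset\cK$ is a Galois extension of $\cF$ with group $\mathfrak A$. Let $q$ be the number of different fields $\rho\cE$ with $\rho\in\Pi_L$. Since $\mathfrak A$ is simple and non-abelian, $\Gal(\cK/\cF)$ is the product of $\mathfrak A^q$ with an abelian group. The only normal subgroups of this product with quotient $\mathfrak A$ are the kernels of the $q$ projections. Therefore
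$$
\tau\cE=\rho\cE\quad\text{for some }\rho\in\Pi_L .
$$

The automorphism $\tau':=\rho^{-1}\tau$ preserves both $\cF$ and $\cE$. So it permutes the points of $B$ preserving the ramification indices of $\cE/\cF$. By Lemma~\ref{l:alt} it fixes each point $y_j$, and by Lemma~\ref{l:fix} it fixes $u_1$ and $u_2$. Since $y$ is one of the $y_j$, formula~\eqref{e:places} gives
$$
\tau'(u_i(y))=(\tau'u_i)(\tau'y)=u_i(y),\qquad i=1,2.
$$
By Lemma~\ref{l:belyi}\eqref{b.b}, $\tau'$ fixes $L$ pointwise. The same is then true of $\tau=\rho\tau'$, and hence of $\sigma$. This completes the proof of Theorem~\ref{t:curve}. \qed

\end{document}
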